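# Multi-time Carleman linearization for the long-term behaviour of fluid flows at arbitrary Reynolds number

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Carleman linearization is constructed which recovers the steady state of a forced incompressible flow at any Reynolds number. It applies to every smooth periodic flow, in two or three dimensions, that settles on a nondegenerate steady state. The linear system is assembled from the force and the initial field, without any approximation of that state. At order $K$ its error is at most $\Gamma 2^{-K/2}$ and its condition number is at most $\Gamma$, where $\Gamma$ depends neither on $K$ nor on the spatial resolution. The constant $\Gamma$ is exponential in $U^2T$, with $U$ a Reynolds number and $T$ the duration of the transient. A logistic example shows that this dependence is unavoidable in the class of quadratic equations considered.

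## I. Introduction

Many quantum algorithms for fluids begin by replacing the Navier–Stokes equations with a linear system. Carleman linearization [2,3] does so by treating the monomials of the velocity as independent unknowns and truncating at degree $K$. Cappelli and Succi [1] suggested judging the truncation by its steady state. For the forced logistic equation they showed that the case $K=2$, called C2, has relative steady-state error $O(g^4)$, where $g^2$ is a Reynolds-like parameter. For a two-dimensional flow they found numerical errors of about 5% at $Re\sim1$ and 16% at $Re\sim10$.

Rigorous long-time bounds are available under smallness conditions [3–6]. In particular, Ye *et al.* [6, Theorem 2] prove geometric convergence in $K$, uniformly in time and resolution. They require that the product of the dissipation-weighted norms of the nonlinearity and the force be below $1/4$, and that the initial field be small.

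Wang *et al.* [7] go beyond this regime by expanding about a *pivot* state. The pivot is an input to their method. It must nearly solve the steady equation, and the initial state must lie near it. They point out that finding a pivot may require a long simulation of the nonlinear problem. Methods that move the pivot [8,9] must read the state and rebuild the matrix as they proceed.

The present work needs neither smallness nor a given pivot. A single linear system produces the pivot and the correction to it. Its condition number stays bounded as the error tends to zero and the resolution is refined. To my knowledge, no earlier Carleman construction has these properties for forced flows at arbitrary Reynolds number.

Several ingredients have precedents. The shift is that of Ref. [7], and multi-time moments go back to Lewis and Kraichnan [10]. A link between tree-structured linear systems and iterations for quadratic equations is known in applied probability [11]. The time-stepping scheme is classical [12]. Fursikov [13] closed the Cauchy problem for the moment chain at large Reynolds number by minimization. What is new here is the exact linear encoding of the transient, its coupling to the steady hierarchy, and the uniform bound on the inverse of the combined system.

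Section II draws two lessons from the logistic equation. Section III defines the linear system and states the theorem. Section IV contains the proofs and the lower bound. All results are analytical.

## II. The forced logistic equation at all orders

In suitable units, the model of Ref. [1] is $\dot x=-x+x^2+g^2$. For $0<g^2<1/4$ it has fixed points $x_s<x_u$. The steady Carleman equations of order $K$ are

$$x_k-x_{k+1}=g^2x_{k-1}\quad(1\le k\le K),\qquad x_0=1,\quad x_{K+1}=0 .$$

Elimination from the top gives $x_k=w_{K+1-k}\,x_{k-1}$, where

$$(1-w_{j-1})\,w_j=g^2,\qquad w_0=0. \tag{1}$$

Thus $x_1=w_K$. Using $x_s+x_u=1$ and $x_sx_u=g^2$, one finds

$$\frac{w_K-x_s}{w_K-x_u}=\Big(\frac{x_s}{x_u}\Big)^{K+1}.$$

The relative error is $O(g^{2K})$, and $w_2=g^2/(1-g^2)$ is the C2 value of Ref. [1].

The first lesson is that each Carleman order performs one step of a *linearly implicit* iteration. Relation (1) is affine in each of its two arguments, so it is linear in their products.

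The second lesson is that the iteration starts from zero, whatever the initial condition. At strong forcing this can select the wrong state. Consider the two-mode model

$$\dot x=-x-z^2+\varphi,\qquad \dot z=-z+xz,\qquad \varphi>1. \tag{2}$$

The quadratic terms vanish at the laminar state $(\varphi,0)$, so its tensor powers solve the steady truncated equations for every $K$. Whenever those equations have a unique solution, it is laminar.

The actual dynamics is different. The function $V=\tfrac12(x-1)^2+\tfrac12z^2-(\varphi-1)\log|z|$ obeys $\dot V=-(x-1)^2$. By LaSalle's principle, every trajectory with $z(0)\ne0$ tends to one of the states $(1,\pm\sqrt{\varphi-1})$. Raising the order cannot repair this error.

The construction below therefore uses two linearly implicit iterations. The first follows the transient to a fixed accuracy. The second is the analogue of Eq. (1), started where the first ends.

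## III. Multi-time linearization of the fluid equations

### A. Setting

Let $H$ be a real Hilbert space, and give tensor products their Hilbert norms. We study

$$\dot u+Au+B(u\otimes u)=f,\qquad u(0)=u_0, \tag{3}$$

under the assumptions

$$A=A^*\ge I,\qquad B=A^{1/2}Q,\qquad \|Q\|_{H\otimes H\to H}\le1,\qquad u_S:=A^{-1}f\in H. \tag{4}$$

The bound on $Q$ only fixes the unit of $u$. Neither $u_0$ nor $f$ is assumed small.

The incompressible Navier–Stokes equations on the $2\pi$-periodic box in dimension $d=2,3$ have this form. Rescale time and velocity so that $\nu=1$. Let $A=-\Delta$, and let $B(u\otimes w)$ be the Leray projection of $(u\cdot\nabla)w$. Take for $H$ the divergence-free, zero-mean fields in $H^2$, with

$$\|u\|^2=\beta^2\sum_{k\neq0}|k|^4|\hat u_k|^2,\qquad \beta^2=16\sum_{p\ne0}|p|^{-4}<\infty .$$

For a two-point tensor $Z$ we have $|\widehat{(QZ)}_k|\le\sum_{p+q=k}|\hat Z_{pq}|$. Since $|k|^4\le8(|p|^4+|q|^4)$, the Cauchy–Schwarz inequality gives

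$$|k|^4|\widehat{(QZ)}_k|^2\le\beta^2\sum_{p+q=k}|p|^4|q|^4|\hat Z_{pq}|^2 .$$

Multiplying by $\beta^2$ and summing over $k$ yields $\|Q\|\le1$, also for every Fourier–Galerkin truncation. Estimates of this kind appear in Refs. [5,6,13]. In these units $\|u\|$ is a Reynolds number based on the $H^2$ norm of the velocity.

Put $b=A^{-1}B$, so that $\|b\|\le1$, and define

$$r(v)=u_S-v-b(v\otimes v),\qquad J_vw=w+b(v\otimes w+w\otimes v).$$

Steady states are the zeros of $r$. A steady state $u_*$ is *nondegenerate* if $J_{u_*}$ is invertible. Our hypothesis is that the flow comes close to such a state.

**Hypothesis (S).** There are a steady state $u_*$ and numbers $U,D,T,\kappa\ge1$ such that $u\in C^1([0,T];\operatorname{dom}A^{1/2})$ and

$$\|u(t)\|\le U-1,\qquad \|A^{1/2}\dot u(t)\|\le D\qquad(0\le t\le T),$$

$$\|J_{u_*}^{-1}\|<\kappa,\qquad \|u(T)-u_*\|\le\frac1{32\kappa}.$$

The time $T$ does not depend on the accuracy sought. The four bounds determine all parameters of the construction:

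$$\Lambda=U^2T,\qquad n=\lceil46\,\kappa DTe^{2\Lambda}\rceil,\qquad m=n+1,\qquad\tau=\frac Tn,\qquad \rho=\frac1{4\kappa}. \tag{5}$$

We also write $\theta=\tau U^2$. Then $\theta\le1/4$, $m\theta\le\Lambda+1/4$, and $U^2\le\tau^{-1}\le n$.

Throughout, an operator applied to a longer tensor acts on its leading factors. The letter $c$ denotes absolute constants.

### B. Equations for the transient

Let $G=(I+\tau A)^{-1}$ and $B_\tau=\tau GB$. The linearly implicit Euler scheme is

$$u_j+B_\tau(u_{j-1}\otimes u_j)=Gu_{j-1}+\tau Gf,\qquad 1\le j\le n. \tag{6}$$

We append a copy $u_m=u_n$ of the last snapshot. The snapshots will be unknowns of the linear system and are not computed beforehand.

Each snapshot receives a register $W=\mathbb R\oplus H$, with projections $\pi:W\to\mathbb R$ and $\sigma:W\to H$. Set $\psi_j=(1,\sqrt\tau\,u_j)$. Define linear maps $C_j:W\otimes W\to H$ by

$$C_j=\pi\otimes\sigma-G(\sigma\otimes\pi)+\tau^{-1/2}B_\tau(\sigma\otimes\sigma)-\tau^{3/2}Gf\,(\pi\otimes\pi)\qquad(j\le n),$$

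$$C_m=\pi\otimes\sigma-\sigma\otimes\pi .$$

The scheme and the copying step then read $C_j(\psi_{j-1}\otimes\psi_j)=0$.

### C. Equations for the correction

For a pivot $v$, the correction $w=u_*-v$ solves $J_vw+b(w\otimes w)=r(v)$. We multiply this equation by tensor powers of $w$ *on the right only*, in contrast to the usual Leibniz rule. We then write $y_k$ for $(w/\rho)^{\otimes k}$ and set $y_{K+1}=0$.

This defines an operator on $\mathcal F=\bigoplus_{k=0}^KH^{\otimes k}$:

$$(S_vy)_0=y_0,\qquad (S_vy)_k=J_vy_k+\rho\,b\,y_{k+1}-\rho^{-1}r(v)\otimes y_{k-1}. \tag{7}$$

The truncated hierarchy is $S_vy=e$, with $e=(1,0,\dots,0)$.

The operator $S_v$ is a quadratic polynomial in the pivot:

$$S_vy=S^{(0)}y+S^{(1)}(v\otimes y)+S^{(2)}(v\otimes v\otimes y).$$

Here $S^{(0)}$ is (7) at $v=0$. The other two operators vanish at level zero, and for $k\ge1$ they are

$$(S^{(1)}z)_k=b(I+\mathsf s)z_k+\rho^{-1}z_{k-1},\qquad (S^{(2)}z)_k=\rho^{-1}b\,z_{k-1},$$

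where $\mathsf s$ exchanges the first two factors. Two copies of the pivot therefore suffice to make (7) linear in all unknowns. The last two registers supply them.

### D. The combined system

The unknown is $Y\in X=W^{\otimes m}\otimes\mathcal F$. Let $Y^{(j)}$ be the result of applying $\pi$ to the first $j$ registers. Put $Y^{(-1)}=\psi_0\otimes Y$, where $\psi_0$ is known from the initial field. The equations are

$$(\mathcal CY)_j:=C_jY^{(j-2)}=0,\qquad 1\le j\le m, \tag{8}$$

$$\mathcal SY:=\big[S^{(0)}(\pi\otimes\pi)+\tau^{-1/2}S^{(1)}(\pi\otimes\sigma)+\tau^{-1}S^{(2)}(\sigma\otimes\sigma)\big]Y^{(n-1)}=e. \tag{9}$$

We write them as $\mathcal MY=(0,e)$. Sorting the components of $X$ by the first register that lies in $H$ identifies $X$ with the space of equations, so the system is square. Its coefficients are affine in $u_0$ and $f$.

The output is a sum of two unknowns of degree one,

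$$RY=\tau^{-1/2}(\sigma Y^{(n)})_0+\rho\,(Y^{(m)})_1\in H,$$

where the subscripts denote levels in $\mathcal F$.

The *degree* of a component of $X$ is its level in $\mathcal F$ plus the number of its registers that lie in $H$. Let $X_K$ be the subspace of degree at most $K$. The **order-$K$ approximation** $\widehat Y$ is the least-squares solution of (8)–(9) in $X_K$.

**Theorem.** *Assume (4) and (S), and put $\Gamma=c\,(\kappa DT)^7e^{11U^2T}$, with $c$ a sufficiently large absolute constant. For every $K\ge1$ the following hold.*

*(i) The operator $\mathcal M$ is invertible and $\|\mathcal M\|\,\|\mathcal M^{-1}\|\le\Gamma$. The solution of (8)–(9) satisfies*

$$\|RY-u_*\|\le8^{-K},\qquad \|R\|\,\|Y\|\le\Gamma .$$

*(ii) The restriction of $\mathcal M$ to $X_K$ has condition number at most $\Gamma$, and*

$$\|R\widehat Y-u_*\|\le\Gamma\,2^{-K/2}.$$

Accuracy $\varepsilon$ is thus reached at order $K=O(U^2T+\log(\kappa D/\varepsilon))$, with a condition number bounded independently of $\varepsilon$. When $H$ is finite-dimensional, $\dim X_K\le2\,[(n+2)\dim H]^K$.

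**Corollary.** *Let a smooth, zero-mean periodic Navier–Stokes flow, with $d=2$ or $3$, any viscosity and a time-independent force, converge in $H^2$ to a steady state $u_*$. Suppose that zero is not an eigenvalue of the linearization at $u_*$. Then the Theorem applies. Its conclusions also hold, with the same $n,\tau,\rho,\Gamma$, for all sufficiently large Fourier–Galerkin cutoffs $N$, with $u_*$ replaced by a Galerkin steady state $u_*^N\to u_*$.*

The spectral condition holds for every exponentially stable steady state. Uniqueness of the steady state is not needed. The Theorem also applies to model (2), whose two attracting states are nondegenerate, and it returns the one selected by the initial condition.

## IV. Accuracy and conditioning

The estimates for the transient rest on one inequality:

$$\|Gx+\tau GA^{1/2}z\|^2\le\|x\|^2+\frac\tau2\|z\|^2. \tag{10}$$

It holds because the row operator $[\,G,\ \sqrt{2\tau}\,GA^{1/2}\,]$ has squared norm at most $\sup_{\lambda\ge1}(1+2\tau\lambda)/(1+\tau\lambda)^2\le1$. It remains valid when further tensor factors are appended.

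Since $B_\tau=\tau GA^{1/2}Q$, it follows that $\|B_\tau\|\le\sqrt{\tau/2}$. Hence, if $\|u_{j-1}\|\le U$, the operator

$$L_j=I+B_\tau(u_{j-1}\otimes\cdot)$$

is invertible with $\|L_j^{-1}\|\le2$, and step $j$ of (6) is well defined.

### A. Reaching the pivot

**Lemma 1.** *The snapshots satisfy $\|u_j\|<U$ for all $j$, and $\|u_n-u_*\|<\rho/4$.*

*Proof.* Let $\bar u_j=u(j\tau)$. Integrating (3) over one step gives

$$\bar u_j-\bar u_{j-1}+\tau A\bar u_j+\tau B(\bar u_{j-1}\otimes\bar u_j)-\tau f=\tau A^{1/2}d_j,$$

where

$$d_j=\frac1\tau\int_{(j-1)\tau}^{j\tau}\big[A^{1/2}(\bar u_j-u)+Q(\bar u_{j-1}\otimes\bar u_j-u\otimes u)\big]dt .$$

By (S), $\|d_j\|\le2UD\tau$. The errors $\delta_j=\bar u_j-u_j$ satisfy $\delta_0=0$ and

$$\delta_j=G\delta_{j-1}+\tau GA^{1/2}\big[d_j-Q(\delta_{j-1}\otimes\bar u_j+u_{j-1}\otimes\delta_j)\big].$$

Assume inductively that $\|u_i\|<U$ for $i<j$, and put $a_j=\|\delta_j\|^2+2D^2\tau^2$. Inequality (10) gives

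$$a_j\le a_{j-1}+\tfrac32\theta\,(a_{j-1}+a_j).$$

For $\theta\le1/4$ this implies $a_j\le e^{4\theta}a_{j-1}$. By the choice of $n$,

$$\|\delta_j\|\le\sqrt2\,D\tau e^{2\Lambda}<\frac1{32\kappa}.$$

Thus $\|u_j\|<U$, which closes the induction. Finally, $\|u_n-u_*\|<1/(16\kappa)=\rho/4$ by (S). ∎

### B. Inverting the correction equations

**Lemma 2.** *If $\|v-u_*\|\le\rho/4$, then $S_v$ is invertible and $\|S_v^{-1}\|\le8\kappa$ for every $K$. The solution of $S_vy=e$ satisfies*

$$\|y_k\|\le2^{-k},\qquad\|v+\rho y_1-u_*\|\le8^{-K}\rho/4 .$$

*Proof.* Put $w_*=u_*-v$. As in Eq. (1), define

$$M_j=J_v+b(w_{j-1}\otimes\cdot),\qquad M_jw_j=r(v),\qquad w_0=0 .$$

Suppose that $\|w_{j-1}-w_*\|\le\rho/4$, which is true for $j=1$. Then

$$M_j-J_{u_*}=b\big((w_{j-1}-w_*)\otimes\cdot\big)-b(\cdot\otimes w_*)$$

has norm at most $1/(8\kappa)$, so $\|M_j^{-1}\|\le2\kappa$. Moreover,

$$M_j(w_j-w_*)=b\big((w_*-w_{j-1})\otimes w_*\big).$$

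The error therefore contracts by the factor $2\kappa\rho/4=1/8$. By induction,

$$\|w_j-w_*\|\le8^{-j}\rho/4,\qquad\|w_j\|\le\rho/2 .$$

Now consider $S_vy=h$ for arbitrary $h$. Make the triangular change of variables

$$\eta_0=y_0,\qquad \eta_k=y_k-\rho^{-1}w_{K+1-k}\otimes y_{k-1}.$$

Note that $\eta_{K+1}=0$, since $y_{K+1}=0$ and $w_0=0$. Substitute for $y_{k+1}$ in (7) and use $r(v)=M_{K+1-k}w_{K+1-k}$. The system becomes

$$\eta_0=h_0,\qquad M_{K+1-k}\,\eta_k+\rho\,b\,\eta_{k+1}=h_k\quad(1\le k\le K).$$

It is uniquely solvable from $k=K$ downwards, and for $k\ge1$

$$\|\eta_k\|\le2\kappa\|h_k\|+\tfrac12\|\eta_{k+1}\|,\qquad \|y_k\|\le\|\eta_k\|+\tfrac12\|y_{k-1}\| .$$

Taking $\ell^2$ norms gives $\|y\|\le2\|\eta\|\le8\kappa\|h\|$.

For $h=e$, all $\eta_k$ with $k\ge1$ vanish. Hence $y_k=\rho^{-k}w_{K+1-k}\otimes\cdots\otimes w_K$, and in particular $\rho y_1=w_K$. The remaining bounds follow. ∎

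For $v=0$, the $w_j$ are the classical Oseen iterates for the steady Navier–Stokes equations.

### C. Inverting the transient equations

Let $\Psi=\psi_1\otimes\cdots\otimes\psi_m$. Lemma 1 gives $\|\psi_j\|\le e^{\theta/2}$, so $\|\Psi\|\le ce^{\Lambda/2}$. The next lemma controls every solution of the transient equations, including those that are not tensor products.

**Lemma 3.** *For every $h$, the solutions of $\mathcal CY=h$ are exactly $Y=Z+\Psi\otimes y$ with $y\in\mathcal F$, where $Z$ is a particular solution satisfying*

$$\|Z\|\le c\,n^{3/2}e^{3\Lambda/2}\|h\| .$$

*Proof.* Let $E_j=\sigma-\sqrt\tau\,u_j\pi$, which annihilates $\psi_j$. Define $\xi_j=E_jY^{(j-1)}$. Then $\xi_0=0$, and

$$Y^{(j-1)}=\psi_j\otimes Y^{(j)}+(0,\xi_j),\qquad1\le j\le m. \tag{11}$$

Thus $Y\mapsto(\xi_1,\dots,\xi_m,Y^{(m)})$ is a bijection.

For $j\le n$, insert $\sigma=E_{j-1}+\sqrt\tau\,u_{j-1}\pi$ into the first slot of $C_j$. Using $L_ju_j=Gu_{j-1}+\tau Gf$, we obtain

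$$C_j=L_j(\pi\otimes E_j)-G(E_{j-1}\otimes\pi)+\tau^{-1/2}B_\tau(E_{j-1}\otimes\sigma).$$

Let $\xi'$ and $\xi''$ be the parts of $\xi_{j-1}$ in which register $j$ lies in $\mathbb R$ and in $H$, respectively. They satisfy $\|\xi'\|^2+\|\xi''\|^2=\|\xi_{j-1}\|^2$. The $j$th equation becomes

$$L_j\xi_j=G\xi'-\tau^{-1/2}B_\tau\xi''+h_j. \tag{12}$$

This determines $\xi_j$ from $\xi_{j-1}$ and $h_j$.

First let $h_j=0$. Then $\xi_j=G\xi'-B_\tau(\tau^{-1/2}\xi''+u_{j-1}\otimes\xi_j)$, and (10) gives

$$\|\xi_j\|^2\le\|\xi'\|^2+\frac\tau2\Big(\frac2\tau\|\xi''\|^2+2U^2\|\xi_j\|^2\Big)=\|\xi_{j-1}\|^2+\theta\|\xi_j\|^2 .$$

Since $(1-\theta)^{-1/2}\le e^\theta$ and $\|L_j^{-1}\|\le2$, linearity of (12) yields, for general $h_j$,

$$\|\xi_j\|\le e^\theta\|\xi_{j-1}\|+2\|h_j\| .$$

For $j=m$ we have $C_m=\pi\otimes E_m-E_n\otimes\pi$, so $\xi_m=\xi'+h_m$ and the same bound holds. Therefore $\|\xi_j\|\le2\sqrt m\,e^{m\theta}\|h\|$ for all $j$.

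The equations leave $y=Y^{(m)}$ free. By (11), $Y=Z+\Psi\otimes y$, where $Z$ is the solution with $y=0$, and

$$\|Z\|\le e^{m\theta/2}\sum_{j=1}^m\|\xi_j\|\le2m^{3/2}e^{3m\theta/2}\|h\| .$$

The claim follows from $m\theta\le\Lambda+1/4$. ∎

The weight $\sqrt\tau$ in $\psi_j$ makes both $\|\psi_j\|$ and the amplification per step equal to $1+O(\tau U^2)$. This is why the bound is exponential in $U^2T$ but only polynomial in the number of steps.

### D. Proof of the Theorem

*Norm of $\mathcal M$.* Since $\|u_*\|<U$ and $r(u_*)=0$, we have $\|u_S\|\le2U^2$. Hence

$$\tau^{3/2}\|Gf\|=\sqrt\tau\,\|\tau AGu_S\|\le2U^2\sqrt\tau\le U .$$

The other three terms of $C_j$ have norm at most one. So $\|\mathcal C\|\le cU\sqrt m\le cn$. The formulas of Sec. III C give

$$\|\mathcal S\|\le\Big(1+\rho+\frac{\|u_S\|}\rho\Big)+\frac{2+\rho^{-1}}{\sqrt\tau}+\frac1{\rho\tau}\le c\kappa n .$$

Thus $\|\mathcal M\|\le c\kappa n$. Also, $\|R\|\le(\tau^{-1}+\rho^2)^{1/2}\le2\sqrt n$.

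*Part (i).* Set $v=u_n=u_m$. By construction, $\mathcal S(\Psi\otimes y)=S_vy$. By Lemma 3, the system $\mathcal CY=h$, $\mathcal SY=h'$ is equivalent to

$$Y=Z+\Psi\otimes y,\qquad S_vy=h'-\mathcal SZ .$$

Lemmas 1 and 2 show that it has exactly one solution, with

$$\|Y\|\le\|Z\|+8\kappa\|\Psi\|\big(\|h'\|+\|\mathcal S\|\,\|Z\|\big).$$

Consequently,

$$\|\mathcal M^{-1}\|\le c\kappa^2n^{5/2}e^{2\Lambda},\qquad \|\mathcal M\|\,\|\mathcal M^{-1}\|\le c\kappa^3n^{7/2}e^{2\Lambda}. \tag{13}$$

For $(h,h')=(0,e)$ the solution is $Y=\Psi\otimes y$ with $y=S_v^{-1}e$. Then $RY=v+\rho y_1$, which is within $8^{-K}$ of $u_*$ by Lemma 2. Moreover, $\|R\|\,\|Y\|\le c\sqrt n\,e^{\Lambda/2}$. Inserting $n\le47\kappa DTe^{2\Lambda}$ proves (i).

*Part (ii).* Restriction to a subspace cannot raise the norm of $\mathcal M$ or lower its smallest singular value. So the bound on the condition number persists, and $\widehat Y$ is unique.

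Let $Y_{[l]}$ be the part of $Y$ of degree $l$. The product form of $Y$ gives

$$\sum_l2^l\|Y_{[l]}\|^2\le(1+2\theta)^m\sum_{k\ge0}2^k4^{-k}\le2e^{2m\theta}.$$

If $P$ is the orthogonal projection onto $X_K$, then $\|Y-PY\|\le e^{m\theta}2^{-K/2}$. The least-squares property says that $\|\mathcal M(\widehat Y-Y)\|\le\|\mathcal M(PY-Y)\|$. Hence

$$\|\widehat Y-Y\|\le\|\mathcal M\|\,\|\mathcal M^{-1}\|\,e^{m\theta}2^{-K/2}.$$

With (13), this gives

$$\|R\widehat Y-u_*\|\le8^{-K}+c\kappa^3n^4e^{3\Lambda}2^{-K/2}\le\Gamma\,2^{-K/2}. \qquad ∎$$

The value of $n$ in (5) is a worst-case choice. The proof, including (13), works for any $n\ge4\Lambda$ for which the conclusion of Lemma 1 holds.

### E. Proof of the Corollary

Since $A^{-1/2}$ is compact, $J_{u_*}$ is the identity plus a compact operator. It is injective by assumption, hence invertible. Choose $\kappa$ first, then $T$ using $u(t)\to u_*$, and then $U$ and $D$ using smoothness on $[0,T]$. This gives (S).

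Apart from (4) and (5), the proof of the Theorem used only the strict inequalities

$$\|u_j\|<U,\qquad \|u_*\|<U,\qquad\|u_n-u_*\|<\rho/4,\qquad\|J_{u_*}^{-1}\|<\kappa. \tag{14}$$

Let $P_N$ project onto the modes $|k|\le N$. Both $\|(I-P_N)b\|$ and $\|(I-P_N)B_\tau\|$ are at most $1/N$. Also $P_Nu_0\to u_0$ and $P_Nu_S\to u_S$. Each of the finitely many Galerkin snapshots therefore converges to the corresponding $u_j$.

By the implicit function theorem, the equation $u+P_Nb(u\otimes u)=P_Nu_S$ has a solution $u_*^N\to u_*$, which necessarily lies in $P_NH$. Its Jacobian converges in norm to $J_{u_*}$, and both this Jacobian and its inverse preserve $P_NH$. So (14) holds for the Galerkin system at all large $N$. ∎

### F. A logistic lower bound

The logistic equation shows that the exponent $U^2T$ has the right order. For $\mu\ge1$, the equation

$$\dot u=-\mu^2u+\mu u^2$$

satisfies (4). Its steady states are $0$ and $\mu$, with $J=1$ and $J=-1$ respectively. Consider the two solutions

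$$u(t)=\mu,\qquad \tilde u(t)=\frac{\mu}{1+64\mu\,e^{\mu^2(t-T)}} .$$

Both satisfy (S) with $U=\mu+1$, $D=\mu^4$, $\kappa=2$ and any $T\ge1$. Their limits differ by $\mu$, whereas $|u_0-\tilde u_0|\le64\mu^2e^{-\mu^2T}$.

**Proposition.** *Represent these two problems by any invertible linear systems $\mathcal M$ and $\widetilde{\mathcal M}$, with a common right-hand side and a common linear output map $R$. Suppose that*

$$\|\mathcal M-\widetilde{\mathcal M}\|\le\ell\,\|\mathcal M\|\,|u_0-\tilde u_0|,$$

*and that the outputs $RY$ and $R\widetilde Y$ are within $\mu/4$ of the respective limits. Then*

$$\ell\,\|\mathcal M\|\,\|\mathcal M^{-1}\|\,\|R\|\,\|\widetilde Y\|\ \ge\ \frac{e^{(U-1)^2T}}{128\,U}.$$

*Proof.* We have $Y-\widetilde Y=\mathcal M^{-1}(\widetilde{\mathcal M}-\mathcal M)\widetilde Y$. Therefore

$$\frac\mu2\le|R(Y-\widetilde Y)|\le\ell\,\|\mathcal M\|\,\|\mathcal M^{-1}\|\,\|R\|\,\|\widetilde Y\|\cdot64\mu^2e^{-\mu^2T}. \qquad ∎$$

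The system (8)–(9) satisfies the Lipschitz condition with $\ell=1$. Indeed, changing $u_0$ alters only the first block, by at most $\sqrt\tau\,|u_0-\tilde u_0|$ according to (10), and $\|\mathcal M\|\ge1$. Thus, within the class (4), no construction with bounded $\ell$ can make both the condition number and the output normalization subexponential in $U^2T$.

*Caveat:* The Proposition concerns the class (4), and is not claimed for Navier–Stokes flows alone. The coefficient 11 in $\Gamma$ has not been optimized. The Theorem uses velocity variables, so it does not bound the error of the particular Hamilton–Jacobi truncation simulated in Ref. [1].

## V. Summary

The restriction to low Reynolds number in Ref. [1] can be removed by changing the Carleman variables. Products of snapshots encode the transient exactly at the level of the time-stepping scheme. A one-sided hierarchy then corrects the last snapshot. The combined linear system recovers any nondegenerate steady state on which the flow settles, with an error that decays geometrically in the order. Its condition number is bounded uniformly in the order and the resolution.

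This bound matters for quantum computation. Given a block encoding of $\mathcal M/\alpha$, the solver of Ref. [14] prepares the normalized solution to accuracy $\varepsilon$ with $O(\alpha\|\mathcal M^{-1}\|\log(1/\varepsilon))$ queries. By part (i) of the Theorem, the output has relative amplitude at least $(\|u_*\|-8^{-K})/\Gamma$. For a fixed flow with $u_*\ne0$ and $\alpha=O(\|\mathcal M\|)$, the query count is therefore logarithmic in $1/\varepsilon$ at any Reynolds number.

No circuit for the block encoding is given here, and no speedup over classical solvers is claimed. The constants are large at high Reynolds number, and flows without a steady limit lie outside the result. It remains open which physically relevant families of flows admit a condition number polynomial in the Reynolds number.
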